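# Disentangled Exploration through Regret: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandit models since Robbins (1952) let an agent learn only about the project she uses. Lizzeri, Shmaya, and Yariv (2024) lift this restriction for Poisson bandits and show that, absent news, optimal exploration switches projects at most once. We give a simpler proof of their characterization, covering balanced, good, and bad news at arbitrary arrival rates. We write regret as an explicit function of cumulative attention. One derivative and one integration by parts then replace the auxiliary problems, couplings, and small-interval expansions of the original argument.

## 1 Introduction

A regulator can study a rule she has not adopted, and a fund manager can research a firm she does not hold. Such decision makers choose separately what to use and what to learn about. The classical bandit model merges the two choices, and is solved by the index of Gittins (1979).

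Lizzeri, Shmaya, and Yariv (2024), henceforth LSY, separate the choices in a model with two projects and conclusive Poisson news. Their main result, stated in their Propositions 3–5, characterizes optimal exploration when both projects are risky. No index describes the solution, yet the agent changes the project she explores at most once before news arrives. Their proof uses three auxiliary decision problems, three couplings, and eight intermediate claims.

We prove the same result from two observations about regret, the shortfall from the full-information payoff.

The first is that expected regret at a given date depends only on how much of the no-news attention has gone to each project by then. The order is irrelevant. The effect of moving attention between projects is therefore an ordinary derivative, which we compute once.

The second is that attention to a project cannot shrink regret faster than that project's higher arrival rate. An integration by parts turns this bound into a comparison between an arbitrary policy and an average over single switching times.

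In Proposition 1, the second observation gives LSY's cutoff for one safe project. Proposition 2, on balanced news, is the sign of the derivative. Proposition 3, on good news, minimizes over the switching time. Proposition 4, on bad news, combines the two observations. The proofs allow arbitrary measurable splitting of attention and establish that an optimal policy exists.

## 2 Related Literature

The model and all four propositions are due to LSY. Two of their ideas survive here in analytic form. They bound payoffs by making news balanced, which corresponds to the hypothesis of our Lemma 1. They also swap short intervals of exploration (their Claims B.3 and B.4), and the first-order effect of that swap corresponds to the first line of our derivative (6). We rely on none of their results.

The Poisson framework comes from Keller, Rady, and Cripps (2005) and Keller and Rady (2010). As LSY note, the cutoff with a safe project essentially follows from Che and Hörner (2018). Nikandrova and Pancs (2018) and Che and Mierendorff (2019) study attention allocation before a single irreversible decision.

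Our techniques have familiar precedents. Ranking trajectories by the sign of one function of the state is the method of Miele (1962) and Spence and Starrett (1975). Liang, Mu, and Syrgkanis (2022) compare policies date by date through cumulative attention, in a Gaussian model. Treating a decreasing weight as a mixture of stopping times is a device from the theory of the Gittins index; see Varaiya, Walrand, and Buyukkoc (1985). Working with joint probabilities instead of posteriors is standard in partially observed control.

## 3 The Model

Time is continuous and is discounted at rate $r>0$. Projects $L$ and $H$ have independent qualities. Project $z$ is good with probability $p_z$, in which case it pays a flow $R_z$. Otherwise it pays nothing. We assume $R_H>R_L>0$, $0<p_H<1$, and $0<p_L\le 1$.

The agent divides one unit of investment (exploitation) and one unit of attention (exploration) between the projects. She does not observe payoffs. Per unit of attention, project $z$ reveals its quality at rate $g_z$ if it is good and at rate $b_z$ if it is bad, with $\max\{g_z,b_z\}>0$. These rates are LSY's $\lambda_z^g$ and $\lambda_z^b$. The setting has *balanced*, *good*, or *bad news* according as $g_z=b_z$, $g_z>b_z$, or $g_z<b_z$ for both projects.

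Each project must receive attention at least $\alpha\in[0,1]$ times the share invested in it. Full disentanglement is $\alpha=0$. We identify policies that agree at almost all times.

Maximizing payoff is the same as minimizing expected discounted regret. Suppose $L$ and $H$ have received cumulative attention $\ell$ and $h$. We call $(\ell,h)$ the *position*. Only three mistakes are possible. Weighting each loss by the joint probability of the relevant qualities and of no news gives

$$
\begin{aligned}
X&=(R_H-R_L)\,p_Lp_H\,e^{-g_L\ell-g_Hh} &&\text{(exploit $L$ when both are good)},\\
Y&=R_H\,(1-p_L)p_H\,e^{-b_L\ell-g_Hh} &&\text{(exploit $L$ when only $H$ is good)},\\
Z&=R_L\,p_L(1-p_H)\,e^{-g_L\ell-b_Hh} &&\text{(exploit $H$ when only $L$ is good)}.
\end{aligned}\tag{1}
$$

A subscript $0$ denotes the value at $(0,0)$. A project is *favorable* if its posterior expected reward is at least that of the other. Thus $L$ is favorable when $X+Y\le Z$, and $H$ is favorable when $X+Y\ge Z$.

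We begin with a lemma on dividing time between two activities $x$ and $y$. A *path* is a pair of nonnegative, nondecreasing functions with $s(t)+u(t)=t$, recording the time given to $x$ and to $y$. Given nonnegative, bounded, continuous cost rates $c_x(s,u)$ and $c_y(s,u)$, the cost of a path is $\int_0^\infty e^{-rt}(c_x\,ds+c_y\,du)$. For $T\in[0,\infty]$, let $\sigma_T$ be the path that does $x$ until time $T$ and $y$ afterwards.

**Lemma 1 (Averaging).** *Suppose that, for some $\kappa\ge0$, both cost rates satisfy $c(s,u)\ge e^{-\kappa u}c(s,0)$. Define*

$$
I(T)=\int_0^T e^{-rs}c_x(s,0)\,ds,\qquad \Lambda(T)=I(T)+\frac{e^{-rT}c_y(T,0)}{r+\kappa},\qquad \Lambda(\infty)=I(\infty).
$$

*Along any path, with $w(t)=e^{-(r+\kappa)u(t)}$, the cost incurred by time $t$ is at least*

$$
w(t)\,I(s(t))+\int_0^t\Lambda(s(\tau))\,|dw(\tau)|.\tag{2}
$$

*In particular, no path costs less than $\min_{[0,\infty]}\Lambda$.*

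Call $T$ *exact* if $T=\infty$ or if $c_y(T,u)=e^{-\kappa u}c_y(T,0)$ for all $u$. For such $T$, the cost of $\sigma_T$ is $\Lambda(T)$. Hence $\sigma_T$ is optimal whenever $T$ is an exact minimizer of $\Lambda$.

## 4 One Safe Project

The case $p_L=1$ is not needed later, but it shows Lemma 1 at work in its simplest form. The result is LSY's Proposition 2.

**Proposition 1 (One Safe Project).** *Let $p_L=1$ and $\lambda=\max\{g_H,b_H\}$. For every $\alpha\in[0,1]$, it is optimal to explore $H$ as much as possible, and to exploit $H$ exactly when its posterior exceeds*

$$
\bar p=\frac{(r+(1-\alpha)\lambda)R_L}{(r+\lambda)R_H-\alpha\lambda R_L}.
$$

The odds $\bar p/(1-\bar p)$ equal $\rho R_L/(R_H-R_L)$, where $\rho=1-\alpha\lambda/(r+\lambda)$. So $\bar p\le R_L/R_H$, and $\bar p$ falls with $\alpha$ and with $R_H/R_L$. When $\alpha>0$, it also falls with $\lambda$ and rises with $r$.

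## 5 Two Risky Projects

From now on, as in LSY, $p_L<1$ and $\alpha=0$. Exploitation does not affect information, so the agent always exploits a favorable project.

Exploration is also easy once news arrives. News about $H$, or bad news about $L$, identifies a best project and ends all regret. After good news about $L$, only $H$ is worth exploring. What remains to be chosen is the path $(\ell(t),h(t))$ followed before any news. Define

$$
m=\min\{X+Y,\,Z\},\qquad n=\min\{X,\,Z\},\qquad \nu(\ell,h)=\int_0^\infty e^{-rv}\,n(\ell,h+v)\,dv.
$$

**Lemma 2 (Regret).** *With optimal behavior after news, the regret of a path is $J=\int_0^\infty e^{-rt}F(t,\ell(t))\,dt$, where*

$$
F(t,\ell)=m(\ell,t-\ell)+g_L\int_0^\ell n(a,t-a)\,da.\tag{3}
$$

*Equivalently,*

$$
J=\int_0^\infty e^{-rt}(c_L\,d\ell+c_H\,dh),\qquad c_L=m+g_L\nu,\quad c_H=m.\tag{4}
$$

*An optimal path exists.*

Formula (4) puts the problem in the form of Lemma 1. Both cost rates are nondecreasing and homogeneous of degree one in $(X,Y,Z)$. Attention $u$ to a project $y$ multiplies each of $X,Y,Z$ by at least $e^{-\max\{g_y,b_y\}u}$. So the lemma applies to either choice of $y$, with $\kappa=\max\{g_y,b_y\}$.

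The favorable project is determined by the ratio

$$
\frac{X+Y}{Z}=e^{(b_H-g_H)h}\;\frac{X_0+Y_0\,e^{(g_L-b_L)\ell}}{Z_0}.\tag{5}
$$

Attention to a project moves this ratio against that project under good news, and in its favor under bad news.

Finally, (3) gives $\partial_\ell F=(\partial_\ell-\partial_h)m+g_Ln$. Substituting (1), for almost every $\ell\in[0,t]$,

$$
\partial_\ell F=\begin{cases} g_H(X+Y)-b_LY &\text{if $L$ is favorable},\\[2pt] b_HZ-g_L(Z-X)^+ &\text{if $H$ is favorable},\end{cases}\tag{6}
$$

evaluated at $(\ell,t-\ell)$. This is the change in date-$t$ regret from moving attention from $H$ to $L$.

The next three propositions are LSY's Propositions 3, 4, and 5.

### 5.1 Balanced News Settings

Let $\tilde p_z=p_z$ if $z$ is favorable at the outset. Otherwise let $\tilde p_z=\min\{1,\,p_{z'}R_{z'}/R_z\}$, where $z'$ is the other project.

**Proposition 2 (Balanced News).** *Suppose $g_z=b_z=\lambda_z$ for both projects. If $\lambda_x(1-\tilde p_x)>\lambda_y(1-\tilde p_y)$, every optimal strategy explores only $x$ until news arrives. If the two sides are equal, every path is optimal.*

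Here beliefs stand still absent news, so (6) has the same sign everywhere.

LSY deduce from this rule that no index governs exploration. For an instance of their argument, take projects with $(p,R,\lambda)$ equal to $A=(\tfrac1{20},8,1)$, $B=(\tfrac34,4,1)$, and $C=(\tfrac12,2,2)$. The rule selects $A$ over $B$ ($\tfrac58>\tfrac14$), $B$ over $C$ ($\tfrac14>0$), and $C$ over $A$ ($1>\tfrac78$).

### 5.2 Good News Settings

Let $x$ be favorable at the outset, and let $y$ be the other project. Let $\bar t$ be the attention to $x$ alone after which, absent news, both projects are favorable. By (5), $\bar t$ is finite.

**Proposition 3 (Good News).** *Suppose $g_z>b_z$ for both projects. Some optimal strategy, absent news, explores $x$ until a time $T\in[0,\bar t]\cup\{\infty\}$ and explores $y$ from then on. If $b_x=0$, one can take $T\in\{0,\infty\}$.*

The times listed are exact, and $\Lambda$ is monotone beyond $\bar t$. So one of them attains the lower bound of Lemma 1.

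### 5.3 Bad News Settings

**Proposition 4 (Bad News).** *Suppose $b_z>g_z$ for both projects. Every optimal strategy, absent news, explores $L$ until a time $T\in[0,\infty)$ and explores $H$ from then on.*

The only thing to rule out, apart from exploring $L$ forever, is attention to $L$ that follows attention to $H$. Lemma 1 rules it out where $H$ is strictly favorable, and the sign of (6) rules it out elsewhere.

## 6 Concluding Remarks

Under each policy in Section 5, the term $m$ in (3) tends to zero by (1). The integral term tends to zero by dominated convergence, because $n(a,t-a)=e^{-g_La}n(0,t-a)$. The agent therefore learns to exploit a best project. LSY's Proposition 1 gives asymptotic learning for every $\alpha<1$ by a short separate argument, which we neither use nor repeat.

Our proof depends on there being two projects. This is what leaves a single undecided situation after news, and hence makes (3) a function of the position alone.

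## 7 Appendix

### 7.1 Preliminaries

**Proof of Lemma 1.** Since $t=s+u$ and $|dw|=-dw=(r+\kappa)w\,du$, the hypothesis gives

$$
e^{-rt}(c_x\,ds+c_y\,du)\;\ge\; w\,dI(s)+\big(\Lambda(s)-I(s)\big)|dw|\;=\;d\big(wI(s)\big)+\Lambda(s)\,|dw|.
$$

Integrating yields (2). The weights in (2) sum to one. As $t\to\infty$, either $w\to0$, or else $s\to\infty$ and $I(s)\to\Lambda(\infty)$. So the total cost is at least an average of values of $\Lambda$. The minimum exists because $\Lambda$ is continuous on $[0,\infty]$. ∎

### 7.2 One Safe Project: Proof

**Proof of Proposition 1.** Only news about $H$ is informative, and it ends all regret. Absent such news, let $t_L$ and $t_H$ be the cumulative investments. Regret is

$$
\int_0^\infty e^{-rt}\big(X(0,h)\,dt_L+Z(0,h)\,dt_H\big).
$$

Both rates are nonincreasing in $h$, so the largest feasible value $h=t_H+(1-\alpha)t_L$ is best. The posterior exceeds $\bar p$ exactly when $X>\rho Z$. We apply Lemma 1 to the two investments.

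If $g_H\ge b_H$, take $(x,y)=(H,L)$ and $\kappa=(1-\alpha)\lambda$. Every $T$ is exact, $\Lambda'(T)=e^{-rT}(Z-X/\rho)$, and $X/Z$ is nonincreasing over time.

If $g_H<b_H$, take $(x,y)=(L,H)$ and $\kappa=\lambda$. Every $T$ is exact, $\Lambda'(T)=e^{-rT}(X-\rho Z)$, and $X/Z$ is nondecreasing over time.

In both cases $\Lambda$ is minimized by the switching time that exploits $H$ exactly when $X>\rho Z$. ∎

### 7.3 Two Risky Projects: Proofs

**Proof of Lemma 2.** After conditioning on any randomization, attention before the first news follows a path. Fix a date $t$. The history with no news contributes $m(\ell(t),h(t))$ to expected regret at $t$. Histories with news about $H$, or with bad news about $L$, contribute nothing.

In the remaining histories, good news about $L$ arrived when its cumulative attention reached some $a\le\ell(t)$. This news eliminates the mistake $Y$. If $H$ has received attention $h$ by date $t$, these histories contribute $g_L\,n(a,h)\,da$. Since $n$ is nonincreasing in $h$, it is best at every date to give $H$ all further attention, so that $h=t-a$. This proves (3).

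Substituting $a=\ell(\tau)$ and exchanging the order of integration gives

$$
\int_0^\infty e^{-rt}\int_0^{\ell(t)}n(a,t-a)\,da\,dt=\int_0^\infty e^{-r\tau}\,\nu(\ell(\tau),h(\tau))\,d\ell(\tau),
$$

which proves (4).

Paths are 1-Lipschitz, so by Arzelà–Ascoli they form a compact set under locally uniform convergence. Since $F$ is bounded and continuous, $J$ is continuous on this set and attains its minimum. ∎

**Proof of Proposition 2.** Each of $X,Y,Z$ is its initial value times $e^{-\lambda_L\ell-\lambda_Hh}$. We have

$$
X_0+Y_0=p_H(R_H-p_LR_L),\qquad Z_0-X_0=p_L(R_L-p_HR_H).
$$

So either line of (6) reads

$$
\partial_\ell F=e^{-\lambda_L\ell-\lambda_Hh}\,\min\{p_LR_L,\,p_HR_H\}\,\big[\lambda_H(1-\tilde p_H)-\lambda_L(1-\tilde p_L)\big].
$$

At every date, $F$ is therefore strictly increasing, strictly decreasing, or constant in $\ell$, according to the sign of the bracket. ∎

**Proof of Proposition 3.** We use one fact.

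> If the project other than $z$ is favorable, then further attention $v$ to $z$ multiplies both $c_L$ and $c_H$ by $e^{-g_zv}$.

Indeed, by (5) the other project stays favorable. If $z=L$, then $m=Z$, and both $Z$ and $\nu$ are proportional to $e^{-g_L\ell}$. If $z=H$, then $m=X+Y$ and $\nu=X/(r+g_H)$, and both are proportional to $e^{-g_Hh}$.

Apply Lemma 1 with $\kappa=g_y$. The fact with $z=y$ shows that every $T\le\bar t$ is exact. The fact with $z=x$ shows that, on $[\bar t,\infty]$, $\Lambda(T)$ is an affine function of $e^{-(r+g_x)T}$ and hence monotone. So $\Lambda$ has a minimizer in $[0,\bar t]\cup\{\infty\}$. This minimizer is exact, and the corresponding $\sigma_T$ is optimal.

Now let $b_x=0$ and $T\le\bar t$. Project $x$ is favorable at every position where it has received attention at most $\bar t$. At such positions, (6) shows that moving attention from $x$ to $y$ weakly lowers $F$. So $\sigma_0$ is at least as good as $\sigma_T$ at every date. ∎

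**Proof of Proposition 4.** Take $(x,y)=(L,H)$. Fix an optimal path and let $T=\lim_{t\to\infty}\ell(t)\in[0,\infty]$. We show that the path is $\sigma_T$ and that $T<\infty$.

By (4), every tail of the path is optimal from the position where it starts. The problem from that position has the same form, with other positive constants $X_0,Y_0,Z_0$.

Let $\eta(\ell)=Y/(X+Y)$. It does not depend on $h$ and is strictly decreasing in $\ell$.

*Step 1: $g_H<b_L\eta(a)$ for every $a<T$.*

Where $H$ is favorable, $X=(1-\eta)(X+Y)\ge(1-\eta)Z$, so $(Z-X)^+\le\eta Z$. Since $b_H>g_H$ and $g_L<b_L$, (6) gives

$$
\partial_\ell F\ge m\,(g_H-b_L\eta),\quad\text{with equality where $L$ is favorable.}\tag{7}
$$

If the claim failed at some $a<T$, then $F$ would be strictly increasing in $\ell$ for $\ell>a$. The path $\min\{\ell(t),a\}$ would then be strictly better.

*Step 2: if $h(t)>0$ and $H$ is strictly favorable at time $t$, then $\ell(t)=T$.*

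Restart the problem at an earlier time when $h$ was slightly below $h(t)$. We may then assume that the position at time $t$ is $(a,d)$, with $d>0$ and with $H$ favorable at $(a,0)$. By (5), $H$ is favorable at every position with $\ell\le a$, and there $c_H=Z$. So, with $\kappa=b_H$, every switching time in $[0,a]$ is exact. Hence $\Lambda\ge V$ on $[0,a]$, where $V$ is the minimal regret.

Let $C(h)$ be the cost of the moves that the path makes after time $t$, when they are started from $(a,h)$. Put $w=e^{-(r+b_H)d}$. Then

$$
V\ \ge\ wI(a)+(1-w)V+e^{-r(a+d)}C(d),\qquad V\ \le\ I(a)+e^{-ra}C(0).
$$

The first inequality follows from (2). The second holds because the agent could explore $L$ until time $a$ and then make those moves. Together they give

$$
C(d)\le e^{-b_Hd}\,C(0).
$$

By (1), the right side is what $C(d)$ becomes when $X$ and $Y$ are multiplied by $e^{-(b_H-g_H)d}<1$ and $Z$ is left unchanged. This operation never raises $m$ or $n$, and it strictly lowers each of them wherever it differs from $Z$. So after time $t$ we must have $m=Z$ at almost every time, and $g_L\nu=g_LZ/(r+b_H)$ almost everywhere with respect to $d\ell$.

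Measure time $v$ from $t$. By (1), $-d(e^{-rv}Z)=e^{-rv}Z\,[(r+b_H)\,dv+(g_L-b_H)\,d\ell]$. Therefore

$$
(r+b_H)\,C(d)=\int_0^\infty e^{-rv}Z\,\big[(r+b_H)\,dv+g_L\,d\ell\big]=Z(a,d)+b_H\int_0^\infty e^{-rv}Z\,d\ell.
$$

Exploring only $H$ from $(a,d)$ costs $Z(a,d)/(r+b_H)$. Optimality of the tail forces the last integral to vanish, so $\ell$ is constant after $t$.

*Step 3: the path is $\sigma_T$.*

At all times $\ell(t)\le\min\{t,T\}$. Suppose the inequality is strict at some $t$. Then $h(t)>0$ and $\ell(t)<T$, so Step 2 shows that $L$ is favorable at time $t$. By (5), it stays favorable as attention is moved from $H$ to $L$. By (7) and Step 1, $F(t,\cdot)$ is then strictly decreasing between $\ell(t)$ and $\min\{t,T\}$.

Thus $\sigma_T$ has strictly lower regret at every date where the two paths differ. These dates form an open set, so by optimality there are none.

*Step 4: $T<\infty$.*

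Consider the position $(a,0)$, and use $n\le m\le n+Y$. Exploring $L$ forever from there costs at least

$$
e^{-g_La}\,\frac{n_0+g_L\nu_0}{r+g_L},
$$

while switching to $H$ costs at most

$$
e^{-g_La}\,\nu_0+e^{-b_La}\,Y_0/r.
$$

The function $n(0,\cdot)$ is positive and nonincreasing, and it tends to zero. So $n_0>r\nu_0$, and the fraction above exceeds $\nu_0$. Since $b_L>g_L$, switching is strictly better for large $a$. Hence $\sigma_\infty$ is not optimal. ∎
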